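\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\PD}{\check{\mathbb P}^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bit}{\operatorname{Bit}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\slH}{\mathfrak{sl}(\mathcal H)}
\newcommand{\e}{\epsilon}

\begin{document}

\title{On the Torelli problem and unlabelled bitangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula that recovers every non-singular plane quartic from the
unfactored product of its bitangent lines. Over the complex numbers, we prove that
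any 25 of the 28 lines determine the quartic, and that every non-singular plane
curve of degree at least four is determined by its set of bitangent lines.
\end{abstract}

\maketitle

\section{Introduction}

The classical ways of recovering a plane quartic from its bitangent lines need more
than the lines. The method of Aronhold and Riemann starts from an Aronhold system
(cf.\ \cite{Dolgachev}), the closed formula of Gu\`ardia \cite{Guardia} starts from
a Steiner complex, and in \cite{DFS} and \cite{GS} each line carries its theta
characteristic. Caporaso and Sernesi \cite{CS1} observed that no way was known to
recognize an Aronhold system from the lines alone, and asked whether the bare
configuration determines the curve. They proved by degeneration that it does for a
general quartic. Lehavi \cite{Lehavi} extended this to all non-singular complex
quartics. His reconstruction is explicit, but it passes through level two data, and
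its proof uses the classification of 2-transitive groups.

We show that the level two structure can be dispensed with altogether. Two systems
of linear equations recover the quartic, and the individual lines never have to be
computed. Write $x=(x_0,x_1,x_2)$ for point coordinates, $\ell=(\ell_0,\ell_1,\ell_2)$
for line coordinates, and $\ell\times\partial_x$ for the vector product of $\ell$
with $(\partial/\partial x_0,\partial/\partial x_1,\partial/\partial x_2)$.

\begin{theorem}\label{formula}
Let $\C:F=0$ be any non-singular plane quartic over a field $K$ with
$\operatorname{char}(K)\ne2,3,5$, and let $B\in K[x]$ be the product of its $28$
bitangent lines.
\begin{itemize}
\item[a)] Modulo multiples of $\ell\cdot x$, and up to a constant factor, there is
exactly one non-zero form $\Phi(x;\ell)$ of bidegree $(6,3)$ such that
\begin{equation}\label{first}
\Phi(x;\operatorname{grad}B)\equiv0\pmod B .
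\end{equation}
\item[b)] Up to a constant factor, $F$ is the only non-zero quartic form such that
\begin{equation}\label{second}
F(\ell\times\partial_x)\,\Phi(x;\ell)\equiv0\pmod{\ell\cdot x}.
\end{equation}
\end{itemize}
\end{theorem}

The two systems have 154 and 15 unknowns, and their coefficients lie in $K$.
Cramer's rule therefore expresses $F$ rationally in the coefficients of $B$. No
quartic has to be excluded, whatever its hyperflexes or automorphisms. In the
complex case we obtain a solution of the Torelli problem which is symmetric in the
28 odd characteristics:

\begin{corollary}\label{torelli}
Let $\C$ be a non-hyperelliptic curve of genus three over $K\subset\CC$. Let
$(\Omega_1|\Omega_2)$ be its period matrix for a $K$-basis of differentials and a
symplectic basis of homology. Put $Z=\Omega_1^{-1}\Omega_2$ and
$\ell_w=\operatorname{grad}_{z=0}\theta[w](z;Z)\,\Omega_1^{-1}$ for odd $w$. The
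conditions
$$
\Phi(\ell_w\times u\,;\ell_w)=0\qquad\text{for all odd $w$, identically in }u\in\CC^3,
$$
determine $\Phi$ as in theorem \ref{formula}, and the solution $F$ of
(\ref{second}) is proportional to an equation of $\C$ over $K$.
\end{corollary}

Once the labels are gone, one may ask whether all the lines are needed. They are
not:

\begin{theorem}\label{twentyfive}
Two different non-singular complex plane quartics have at most $24$ common
bitangent lines.
\end{theorem}

For degree $d\ge5$, it is remarked in \cite[1.2]{CS1} that B\'ezout's theorem
settles the question for general curves. A special curve may have fewer distinct
bitangent lines, and the bare set does not record how many times each of them is
tangent. We obtain the complete answer:

\begin{theorem}\label{alldegrees}
Two non-singular complex plane curves, of any degrees $d,d'\ge4$, which have the
same set of bitangent lines are equal.
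\end{theorem}

The corresponding question for the theta hyperplanes of canonical curves of genus
$g\ge4$ is answered for general curves in \cite{CS2}. We do not settle it for all
curves. Nor do we know whether the bound 24 is sharp; there are pairs of quartics
with 16 common bitangent lines.

The first part of the paper is algebraic. The form $\Phi$ comes from the sextic
covariant of a binary quartic, classically known to vanish exactly on squares
(cf.\ \cite{AC}). In section 2 we resolve the ideal of the 28 bitangent lines. The
obstruction to the uniqueness of $\Phi$ turns out to be a multiple of the Hessian
of $F$; it is computed in section 3, and theorem \ref{formula} follows in section
4. The second part deals with complex curves. In section 5 we apply the orbifold
Miyaoka--Yau inequality of Langer \cite{Langer} to dual curves, in the manner of
the Hirzebruch-type inequalities of \cite[\S11]{Langer} and \cite{Pokora}. Section
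6 contains the remaining proofs, and section 7 the example with 16 lines.

\medskip
{\bf Notation and conventions:} A line $L$ is bitangent to a non-singular plane
curve $\C$ if $L\cdot\C\ge2p+2q$ for some points $p,q$, possibly equal. We regard
the set $\Bit(\C)$ of these lines as a reduced subscheme of the dual plane $\PD$.
Subscripts on $F$ denote partial derivatives, and $T$ is the tangent bundle of
$\PP^2$.

\part{ALGEBRAIC RECONSTRUCTION}

Solution spaces of linear systems commute with field extension. So in this part we
take $K$ algebraically closed, with $\operatorname{char}(K)\ne2,3,5$, and we fix a
non-singular quartic $\C:F=0$.

\section{Binary quartics and bitangent lines}

Write a binary quartic in $X,Y$ as $f=\sum f_kt^k$, with $t=Y/X$. Its Hessian and
its sextic covariant are $h=4ff''-3f'^2$ and $\tau=fh'-f'h$. Explicitly,
$$
\begin{array}{ll}
h_0=8f_0f_2-3f_1^2,& h_1=24f_0f_3-4f_1f_2,\qquad h_2=48f_0f_4+6f_1f_3-4f_2^2,\\[1mm]
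h_4=8f_2f_4-3f_3^2,& h_3=24f_1f_4-4f_2f_3 .
\end{array}
$$
Quartics carry the non-degenerate $SL_2$-invariant pairing
$$
\langle f,w\rangle=12f_0w_4-3f_1w_3+2f_2w_2-3f_3w_1+12f_4w_0 .
$$
An element $\eta=\eta_0+\eta_1t+\eta_2t^2$ of $\mathfrak{sl}_2$ acts by
\begin{equation}\label{action}
\eta*f=\eta f'-2\eta'f=(\eta_0f_1-2\eta_1f_0)+(2\eta_0f_2-\eta_1f_1-4\eta_2f_0)\,t+\cdots
\end{equation}

\begin{lemma}\label{binary}
Let $f$ be a non-zero binary quartic.
\begin{itemize}
\item[a)] $f$ and $h$ are linearly dependent if and only if $f$ is a square.
\item[b)] $\langle f,\eta*f\rangle=\langle h,\eta*f\rangle=0$ for every $\eta$.
\item[c)] If $f$ has four distinct roots, then $\eta\mapsto\eta*f$ is injective and
$\tau\ne0$. Moreover, a quartic $g$ satisfies $g(-\partial_Y,\partial_X)\tau=0$ if
and only if it is a linear combination of $f$ and $h$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} a) If $f$ is not a square it has a simple root, and
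$h=-3f'^2\ne0$ there. A square is equivalent to $t^2$ or to $t^4$, and then
$h=-4t^2$ or $h=0$.

b) The forms $2\langle f,\cdot\rangle$ and $3\langle h,\cdot\rangle$ are the
differentials at $f$ of the two classical invariants $\langle f,f\rangle$ and
$\langle h,f\rangle$.

c) If $\eta*f=0$ then $\eta$ vanishes at the four roots, so $\eta=0$. We may assume
$f=1+\kappa t^2+t^4$. Then $f$ and $h$ span the same pencil as $1+t^4$ and $t^2$,
so $\tau$ is a non-zero multiple of $X^5Y-XY^5$. Finally,
$$
g(-\partial_Y,\partial_X)(X^5Y-XY^5)=120(g_4-g_0)XY+60g_1Y^2-60g_3X^2.\qquad\blacksquare
$$

Let $\HH\subset\OO^3$ be the tautological rank two bundle on $\PD$, so that
$\det\HH=\OO(-1)$, and put $S_k=\Sym^k\HH^*$. Restricting $F$ to lines gives a
nowhere vanishing section $f$ of $S_4$. Its covariants are sections $h$ of $S_4(2)$
and $\tau$ of $S_6(3)$, and the pairing maps $S_4\otimes S_4$ to $\OO(4)$. Let
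$N\subset S_4$ be the kernel of $\langle f,\cdot\rangle$. It is a bundle of rank 4
and degree $10-4=6$.

\begin{proposition}\label{resolution}
Let $\mathcal I$ be the ideal sheaf of $\Bit(\C)$. The maps $\eta\mapsto\eta*f$ and
$w\mapsto\langle h,w\rangle$ give an exact sequence
$$
0\longrightarrow\slH\longrightarrow N\longrightarrow\mathcal I(6)\longrightarrow0 .
$$
\end{proposition}

\noindent{\bf Proof:} The image of $N\to\OO(6)$ is locally the ideal generated by
the minors $f_ih_j-f_jh_i$. By lemma \ref{binary}, its zeros are the bitangent
lines. We check that it is the maximal ideal at each of them.

Choose coordinates $X,Y,W$ in which the line is $W=0$ and
$F\equiv q^2+WR(X,Y)\pmod{W^2}$, with $q=XY$ or $q=Y^2$. The cubic
$R=\sum r_kX^{3-k}Y^k$ is prime to $q$, because $\C$ is non-singular. On the line
$W=aX+bY$ we have $f=q^2+(aX+bY)R$ modulo $(a,b)^2$. If $q=XY$, then $r_0r_3\ne0$
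and, modulo $(a,b)^2$,
$$
f_2h_0-f_0h_2\equiv12r_0a,\qquad f_2h_4-f_4h_2\equiv12r_3b .
$$
If $q=Y^2$, then $r_0\ne0$ and
$$
f_4h_2-f_2h_4\equiv48r_0a,\qquad f_4h_3-f_3h_4\equiv24(r_1a+r_0b).
$$
Hence the image is $\mathcal I(6)$.

The kernel is reflexive on a smooth surface, so it is a bundle, of rank 3 and
degree 0. By lemma \ref{binary}, $\slH$ injects into it. Since $\slH$ also has rank
3 and degree 0, the determinant of this injection is a non-zero constant.
$\blacksquare$

\section{Relations in the Jacobian ring}

The derivatives $F_0,F_1,F_2$ form a regular sequence, and the ideal $J$ they
generate contains $F$. The ring $K[x]/J$ has length 27, and its socle is its
one-dimensional piece of degree 6. Since $27\ne0$ in $K$, the socle is spanned by
the Hessian $\Delta=\det(F_{ab})$ (cf.\ \cite{SS}). In particular $\Delta\notin J$.
If $A=(A^{ab})$ is the adjugate of $(F_{ab})$, Euler's relation gives
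\begin{equation}\label{cramer}
3\sum_bA^{ab}F_b=\Delta\,x_a .
\end{equation}

\begin{lemma}\label{jacobian}
Let $\lambda$ be a linear form and $Q$ a symmetric $3\times3$ matrix of linear
forms, with $\lambda\Delta\equiv\sum Q^{ab}F_aF_b\pmod F$. Then $\lambda=0$, and
$Q^{ab}=c_ax_b+c_bx_a$ for some constants $c_a$.
\end{lemma}

\noindent{\bf Proof:} As $\lambda\Delta\in J^2+(F)$, all its partial derivatives
lie in $J$. If $\lambda=\sum\lambda_ax_a$, then (\ref{cramer}) gives
$$
\frac{\partial(\lambda\Delta)}{\partial x_k}\equiv3\sum_{a,b}\lambda_aA^{ab}F_{bk}
=3\lambda_k\Delta\pmod J .
$$
Hence $\lambda=0$.

Now $\sum Q^{ab}F_aF_b=8rF=2r\sum x_aF_a$ for some cubic $r$. The coefficients of a
relation between $F_0,F_1,F_2$ lie in $J$, so $rx_a\in J$ for all $a$. There is no
socle in degree 3, so $r=\sum c_bF_b$. The matrix $Q^{ab}-c_ax_b-c_bx_a$ thus gives
a relation between the products $F_aF_b$, which are a basis of $J^2/J^3$ over
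$K[x]/J$. Its entries are linear forms in $J$, so they vanish. $\blacksquare$

\medskip
From now on the indices $i,j$ run over $\{1,2\}$ and refer to the affine chart
$U=\{x_0=1\}$.

\begin{proposition}\label{vanishing}
Let $p\in H^0(\PP^2,\Sym^2T\otimes\OO(3))$ have components $p^{ij}$ on $U$. Suppose
that there are regular functions $\xi^1,\xi^2$ on $U$ with
\begin{equation}\label{conditions}
\sum_jp^{ij}F_j=2F\xi^i,\qquad
\sum_{i,j}p^{ij}F_{ij}-\sum_i\xi^iF_i\equiv0\pmod F .
\end{equation}
Then $p=0$.
\end{proposition}

\noindent{\bf Proof:} By the Euler sequence, a symmetric matrix $Q$ of forms of
degree $k$ defines a section of $\Sym^2T\otimes\OO(k-2)$. Every section arises in
this way, because $H^1(\PP^2,\OO(k-1))=0$. Regard $Q$ as a bilinear form on
covectors, with standard basis $e_0,e_1,e_2$. The components of the section on $U$
are then $Q(\delta_i,\delta_j)$, where $\delta_i=e_i-x_ie_0$. Writing
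$\nabla F=\sum F_ae_a$, Euler's relations read
$$
\sum_jF_j\delta_j=\nabla F-4Fe_0,\qquad
\sum_{i,j}F_{ij}\delta_i\delta_j=\sum_{a,b}F_{ab}e_ae_b-6\,e_0\nabla F+12Fe_0^2 .
$$
Let $p_A$ be the section of $\Sym^2T\otimes\OO(2)$ defined by $A$. By
(\ref{cramer}) we have $A(\delta_i,\nabla F)=0$ and $A(e_0,\nabla F)=\Delta/3$.
Hence $\sum_jp_A^{ij}F_j=2F\xi_A^i$ with $\xi_A^i=-2A(\delta_i,e_0)$, and
\begin{equation}\label{values}
\sum_{i,j}p_A^{ij}F_{ij}\equiv3\Delta-2\Delta=\Delta,\qquad
\sum_i\xi_A^iF_i\equiv-\tfrac23\Delta\pmod F .
\end{equation}

Along $\C$, both $p$ and $p_A$ annihilate $dF$. Since $T_\C\simeq\OO_\C(-1)$, they
restrict to sections of $T_\C^{2}\otimes\OO(3)\simeq\OO_\C(1)$ and of
$T_\C^{2}\otimes\OO(2)\simeq\OO_\C$ respectively. The second one is non-zero by
(\ref{values}), so it vanishes nowhere. Therefore $p=\lambda p_A+Fp_Q$, where
$\lambda$ is a linear form and $p_Q$ is defined by a symmetric matrix $Q$ of linear
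forms. It follows that $\xi^i=\lambda\xi_A^i+\frac12\sum_jp_Q^{ij}F_j$, and the
second condition in (\ref{conditions}) becomes
$$
\tfrac53\,\lambda\Delta\equiv\tfrac12\sum_{a,b}Q^{ab}F_aF_b\pmod F .
$$
By lemma \ref{jacobian}, $\lambda=0$ and $Q^{ab}=c_ax_b+c_bx_a$. Such a matrix has
$Q(\delta_i,\delta_j)=0$, so $p=0$. $\blacksquare$

\section{From unlabelled bitangent lines to equations}

Let $\Fl\subset\PP^2\times\PD$ be the flag variety $\ell\cdot x=0$, with first
projection $\pi$. We keep the same names for sheaves pulled back by the second
projection, which is flat. The sections of $\OO_{\Fl}(6,3)$ are the forms of
bidegree $(6,3)$ modulo $\ell\cdot x$. They are also the sections of $S_6(3)$ on
$\PD$.

\begin{theorem}\label{unique}
The space $H^0(\Fl,\mathcal I\otimes\OO(6,3))$ has dimension one and is spanned by
$\tau$.
\end{theorem}

\noindent{\bf Proof:} By lemma \ref{binary}, $\tau$ is a non-zero element of this
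space. We bound the dimension.

The variety $\Fl$ is the bundle of tangent directions of $\PP^2$, with tautological
line bundle $\LL=\OO(2,-1)\subset\pi^*T$. Twisting proposition \ref{resolution} by
$\LL^3$ gives an exact sequence
$$
H^0(N\otimes\LL^3)\to H^0(\mathcal I\otimes\OO(6,3))\to H^1(\slH\otimes\LL^3)
\stackrel{\psi}{\to}H^1(N\otimes\LL^3).
$$
It suffices to show that the first space has dimension at most one and that $\psi$
is injective.

The order of vanishing at $x$ filters $S_4\otimes\LL^3$ and $\slH\otimes\LL^3$. The
graded pieces are $\OO(4,0)\otimes\LL^{3-k}$ for $0\le k\le4$, and $\LL^{4-k}$ for
$0\le k\le2$. Over $U$ the filtrations split. Indeed $\pi^{-1}U=U\times\PP^1$, and
the line through $x$ with direction $v=(v_1,v_2)$ is parametrized by $x+tv$. Local
sections of the two bundles are polynomials $w=\sum w_kt^k$ and
$\eta=\sum\eta_kt^k$, with $w_k$ of degree $k-3$ and $\eta_k$ of degree $k-4$ in
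$v$. Also $f=F(x+tv)$, so that
$$
f_0=F,\qquad f_1=\sum F_iv_i,\qquad f_2=\tfrac12\sum F_{ij}v_iv_j .
$$

Let $w$ be a global section of $N\otimes\LL^3$. Having negative degree in $v$, the
coefficients $w_0,w_1,w_2$ vanish. So $w_3$ is a global section of $\OO(4,0)$, that
is, a quartic form in $x$. The equation $\langle f,w\rangle=0$ reads
$4Fw_4=w_3\sum F_iv_i$. It forces $w_3$ to be a constant multiple of $F$, and then
it determines $w_4$. Thus $h^0(N\otimes\LL^3)\le1$.

All the graded pieces of $\slH\otimes\LL^3$ have negative degree on the fibres of
$\pi$. Hence $H^1(\slH\otimes\LL^3)$ is the space of global sections of the vector
bundle $R^1\pi_*(\slH\otimes\LL^3)$. This bundle has the quotient
$$
R^1\pi_*\LL^4=\Sym^2T\otimes\det T=\Sym^2T\otimes\OO(3).
$$
Take $\eta\in\ker\psi$, and let $p$ be its image in this quotient. By Serre
duality, $H^1(\PP^1,\OO(-k))$ is dual to the space of forms of degree $k-2$ in $v$,
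compatibly with multiplication. So over $U$ the class $\eta$ is given by the regular
functions
$$
p^{ij}=\eta_0(v_iv_j),\qquad\xi^i=\eta_1(v_i),\qquad\zeta=\eta_2(1).
$$
Its image in $R^1\pi_*(S_4\otimes\LL^3)$ is zero. By (\ref{action}), this says
$$
\sum_jp^{ij}F_j=2F\xi^i,\qquad\sum_{i,j}p^{ij}F_{ij}-\sum_i\xi^iF_i=4F\zeta .
$$
Proposition \ref{vanishing} gives $p=0$. Then $\xi^i=0$ and $\zeta=0$, so $\eta=0$.
$\blacksquare$

\medskip
\noindent{\bf Proof of theorem \ref{formula}:} At a general point $x$ of a
bitangent line $\ell$, the vector $\operatorname{grad}B$ is a non-zero multiple of
$\ell$. As $B$ is square-free, (\ref{first}) means that $\Phi(x;\ell)=0$ whenever
$\ell\in\Bit(\C)$ and $x\in\ell$. So a) is theorem \ref{unique}, and we may take
$\Phi=\tau$.

The components of $\ell\times\partial_x$ annihilate $\ell\cdot x$, so
(\ref{second}) depends only on the class of $\Phi$. For $\ell=(0,0,1)$ they are
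$(-\partial_Y,\partial_X,0)$, with $X=x_0$ and $Y=x_1$. Let $G$ be a quartic form,
and $g$ the corresponding section of $S_4$. By covariance and lemma \ref{binary}
c), $G$ solves (\ref{second}) if and only if $g$ lies in the span of $f$ and $h$ at
the general point of $\PD$. In particular $F$ is a solution.

Away from the finite set $\Bit(\C)$, the sections $f$ and $h$ span a subbundle
$\OO\oplus\OO(-2)$ of $S_4$. So any solution has $g=af+bh$, with $a$ and $b$
sections of $\OO$ and $\OO(-2)$ off a finite set. They extend to $\PD$, so $a$ is
constant, $b=0$ and $G=aF$. $\blacksquare$

\part{COMPLEX CURVES}

\section{An inequality for dual curves}

Let $\C$ be a non-singular complex plane curve of degree $d\ge4$. Its dual curve
$D$ is birational to $\C$ and has degree $n=d(d-1)$. Suppose that
$L\cdot\C=\sum k_ip_i$. At the point $L$, the curve $D$ has one branch for each
$k_i\ge2$. This branch is parametrized by two series of orders $k_i-1$ and $k_i$,
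and its tangent is the line dual to $p_i$ (cf.\ \cite[\S1.2]{Dolgachev}). So the
multiplicity of $D$ at $L$ is $m=\sum(k_i-1)\le d-1$, and one blow-up resolves the
singularity.

The singular points of $D$ are the points of $\Bit(\C)$ and a certain number $c$ of
ordinary cusps. The genus formula gives
\begin{equation}\label{genus}
\sum_{\Bit(\C)}m(m-1)=n^2-4d^2+6d-2c .
\end{equation}
If $d=4$ and $\C$ has $y$ hyperflexes, then $\Bit(\C)$ consists of $28-y$ nodes and
$y$ points of type $E_6$, and $c=24-2y$.

\begin{lemma}\label{lc}
The pair $(\PD,\alpha D)$ is log canonical for $0\le\alpha\le2/d$. If $D'$ is the
dual of another non-singular curve, of degree $d'\ge4$, then $(\PD,\alpha(D+D'))$
is log canonical for $0\le\alpha\le2/(d+d')$.
\end{lemma}

\noindent{\bf Proof:} Blow up a singular point of $D$. The strict transform is
smooth and has coefficient $\alpha$. The exceptional curve has coefficient
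$\alpha m-1\le1-\alpha$. A convex combination of log canonical boundaries is log
canonical, and this proves the first claim. The second one follows by combining
$\frac2dD$ and $\frac2{d'}D'$ with weights $\frac d{d+d'}$ and $\frac{d'}{d+d'}$.
$\blacksquare$

\medskip
For a reduced plane curve $E$ and a rational number $0<\alpha\le1$, let $e_P$ be
the local orbifold Euler number of $(\PD,\alpha E)$ at a singular point $P$ of $E$,
as defined in \cite{Langer}. Let $\mu_P$ be the multiplicity of $E$ at $P$.

\begin{theorem}[Langer, {\cite[0.1 and 0.2.3]{Langer}}]\label{langer}
Suppose that $(\PD,\alpha E)$ is log canonical and $\alpha\deg E\ge3$. Then
$e_P\le(1-\alpha\mu_P/2)^2$ for all $P$, and
$$
(\alpha\deg E-3)^2\le3\Big(3-\alpha\,\chi_{\rm top}(E\setminus\operatorname{Sing}E)
+\sum_P(e_P-1)\Big).
$$
\end{theorem}

We also need a few exact values (\cite[9.4.2 and \S11]{Langer}, tabulated in
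\cite[Appendix A]{DP}). An ordinary cusp has $e_P=1-2\alpha$ for $\alpha\le1/6$.
For $\alpha=1/4$, the singularities $A_2$, $E_6$ and $D_5$ have $e_P=49/96$, $1/3$
and $3/8$. In terms of
$$
\e_P=(e_P-1+\alpha\mu_P)/\alpha^2,
$$
these facts read
\begin{equation}\label{local}
\begin{array}{ll}
\e_P\le\mu_P^2/4&\text{at every singular point,}\\[1mm]
\e(A_2)=0&\text{if }\alpha\le1/6,\\[1mm]
\e(A_2)=1/6,\quad\e(E_6)=4/3,\quad\e(D_5)=2\quad&\text{if }\alpha=1/4 .
\end{array}
\end{equation}

\begin{proposition}\label{inequality}
Let $E$ be the union of the duals of distinct non-singular curves of degrees $d_i$,
and put $n_i=d_i(d_i-1)$. Under the hypotheses of theorem \ref{langer},
$$
\Big(\sum n_i\Big)^2\le3\sum_P\e_P+\frac3\alpha\sum d_i .
$$
\end{proposition}

\noindent{\bf Proof:} Let $r_P$ be the number of branches of $E$ at $P$. Then
$$
-\chi_{\rm top}(E\setminus\operatorname{Sing}E)=\sum d_i(d_i-3)+\sum r_P ,
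$$
and counting flexes gives $\sum(\mu_P-r_P)=\sum3d_i(d_i-2)$. Since
$d_i(d_i-3)-3d_i(d_i-2)=d_i-2n_i$, the right-hand side in theorem \ref{langer}
equals $9+3\alpha\sum(d_i-2n_i)+3\alpha^2\sum\e_P$. Now expand the left-hand side
and divide by $\alpha^2$. $\blacksquare$

\section{Proof of the results over $\CC$}

\noindent{\bf Proof of corollary \ref{torelli}:} The chosen differentials embed
$\C$ as a plane quartic over $K$, whose bitangent lines are the $\ell_w$
(cf.\ \cite[\S6]{Guardia}). As $u$ varies, $\ell_w\times u$ runs through the points
of $\ell_w$. So the stated conditions are equivalent to (\ref{first}).
$\blacksquare$

\medskip
For the two theorems, take non-singular curves $\C\ne\C'$ and let $E=D+D'$. Primes
denote the invariants of $\C'$. If $i_P$ is the intersection number of $D$ and $D'$
at $P$, then $i_P\ge mm'$ and $\sum i_P=nn'$. By (\ref{local}),
\begin{equation}\label{crossing}
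\e_P\le\tfrac14(m+m')^2=mm'+\tfrac14(m-m')^2 .
\end{equation}

\noindent{\bf Proof of theorem \ref{twentyfive}:} Lemma \ref{lc} allows us to take
$\alpha=1/4$. Proposition \ref{inequality} gives $576\le3\sum\e_P+96$, that is,
$\sum\e_P\ge160$.

Let $u_P$ be $1$, $1/6$ or $4/3$ when $P$ is a node, a cusp or an $E_6$ point of
$D$, and $0$ otherwise. Then
$$
\sum u_P=(28-y)+\tfrac16(24-2y)+\tfrac43y=32 .
$$
Let $b_P=1$ if $P$ is a common bitangent line, and $b_P=0$ otherwise. We claim that
\begin{equation}\label{claim}
\e_P\le u_P+u'_P+i_P-2b_P .
\end{equation}
If $P$ lies on only one of the curves, this is (\ref{local}). Otherwise we may
assume $1\le m'\le m\le3$. By (\ref{crossing}), it is enough to have
$\frac14(m-m')^2\le u_P+u'_P-2b_P$.
\begin{itemize}
\item If $m=m'$ this holds, since $b_P=1$ implies $u_P,u'_P\ge1$.
\item If $(m,m')=(3,2)$, the right-hand side is at least $1/3$.
\item If $(m,m')=(3,1)$, or if $m'=1$ and $P$ is a node of $D$, it is at least $1$.
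\end{itemize}
There remains a cusp of $D$ at a smooth point of $D'$, where $b_P=0$. If $i_P=2$,
the singularity of $E$ is $D_5$ and $\e_P=2$. If $i_P\ge3$, then $\e_P\le9/4<i_P$.
This proves (\ref{claim}).

Let $M$ be the number of common bitangent lines. Summing (\ref{claim}) gives
$160\le32+32+144-2M$, so $M\le24$. $\blacksquare$

\medskip
In higher degree we first bound the contribution of the lines with many
tangencies. Put
$$
V=c+\sum_{\Bit(\C)}(m-2)^2,\qquad s(d)=\max(18d,3d^2).
$$

\begin{lemma}\label{variance}
Every non-singular plane curve of degree $d\ge4$ satisfies
$$
\tfrac34V\le\tfrac12n^2-d^2(d-1).
$$
\end{lemma}

\noindent{\bf Proof:} For $d=4$ we have $V=24-y$, and the right-hand side is 24.
For $d\ge5$, apply proposition \ref{inequality} to $D$ alone, with
$\alpha=\min(1/6,2/d)$. Here $\alpha n\ge3$, the $c$ cusps contribute nothing, and
$3d/\alpha\le s(d)\le6d^2-9d$. With all sums taken over $\Bit(\C)$, we find
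$$
\sum m^2\ge\tfrac43n^2-8d^2+12d .
$$
Together with (\ref{genus}), this gives
$$
\sum m(m-2)=2\sum m(m-1)-\sum m^2\le\tfrac23n^2-4c .
$$
Put $a=(d-3)/(d-1)\ge1/2$. Since $2\le m\le d-1$, we have $(m-2)^2\le a\,m(m-2)$.
Hence
$$
\tfrac34V\le\tfrac34c+\tfrac12an^2-3ac\le\tfrac12an^2=\tfrac12n^2-d^2(d-1).
\qquad\blacksquare
$$

\noindent{\bf Proof of theorem \ref{alldegrees}:} Suppose that $\C\ne\C'$ and
$\Bit(\C)=\Bit(\C')$. Take $\alpha=\min(1/6,2/(d+d'))$. Then $\alpha(n+n')\ge3$ and
$3(d+d')/\alpha\le s(d)+s(d')$. There are three kinds of singular points on $E$.
\begin{itemize}
\item At a bitangent line, $m,m'\ge2$, so $(m-m')^2\le(m-2)^2+(m'-2)^2$.
\item At any other point of $D\cap D'$, each curve is smooth or has an ordinary
cusp. So $(m-m')^2$ is at most the number of cusps there.
\item A singular point lying on only one curve is an ordinary cusp, and $\e_P=0$.
\end{itemize}
By (\ref{crossing}), $\sum\e_P\le nn'+\frac14(V+V')$. Proposition \ref{inequality}
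and lemma \ref{variance} now give
$$
\tfrac12(n-n')^2+\big(d^2(d-1)-s(d)\big)+\big(d'^2(d'-1)-s(d')\big)\le0 .
$$
The number $d^2(d-1)-s(d)$ is positive for $d\ge5$ and equals $-24$ for $d=4$. If
exactly one of the degrees is 4, then $\frac12(n-n')^2\ge32$. Hence $d=d'=4$, which
contradicts theorem \ref{twentyfive}. $\blacksquare$

\section{Two quartics with sixteen common bitangent lines}

We finish with an example which limits the possible improvements of theorem
\ref{twentyfive}.

\begin{proposition}
The non-singular quartics given by
$$
F=W^4-3X^4-3Y^4,\qquad F'=W^4+X^4-4X^2Y^2+Y^4
$$
share the sixteen bitangent lines $W=\mu X$, $W=\mu Y$ and $W=\nu(X\pm Y)$, where
$\mu^4=3$ and $\nu^4=-3$.
\end{proposition}

\noindent{\bf Proof:} On $W=\mu X$ the two forms restrict to $-3Y^4$ and
$(2X^2-Y^2)^2$. On $W=\nu(X+Y)$ they restrict to $-6(X^2+XY+Y^2)^2$ and
$-2(X^2+3XY+Y^2)^2$. The symmetries $X\leftrightarrow Y$ and $Y\mapsto-Y$ give the
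other lines. $\blacksquare$

\medskip
So the least number of unlabelled bitangent lines that always determines a
non-singular complex quartic lies between 17 and 25.

\end{document}
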